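# One bit of memory suffices for acceptable play in stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solan proved that every stochastic game with $n$ players and state set $S$ has a min-max $\varepsilon$-acceptable profile implemented by automata of size $n|S|$. He asked whether stationary strategies suffice and, if not, what the smallest size is. We reduce the bound to $2|S|$ for any number of players. We prove that stationary strategies always suffice for two players, and need not suffice for three or more. For four or more players, the bound $2|S|$ is optimal up to an additive $O(\log|S|)$.

## 1. Introduction

A stochastic game has players $1,\dots,n$, a finite state set $S$, finite action sets $A_i$ with product $A$, payoffs $u:S\times A\to\mathbb R^n$, and transitions $q:S\times A\to\Delta(S)$. States and actions are publicly observed. For a discount rate $\lambda\in(0,1)$, put
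$$\gamma^\lambda(s,\sigma)=\mathbf E_{s,\sigma}\sum_{k\ge1}\lambda(1-\lambda)^{k-1}u(s^k,a^k),\qquad v_i^\lambda(s)=\min_{\sigma_{-i}}\max_{\sigma_i}\gamma_i^\lambda(s,\sigma).$$
The uniform min-max value $v=\lim_{\lambda\to0}v^\lambda$ exists [9]. A profile $\sigma$ is (min-max) **$\varepsilon$-acceptable** if $\gamma_i^\lambda(s,\sigma)\ge v_i(s)-\varepsilon$ for all $i$, all $s$, and all sufficiently small $\lambda$.

As in [11], an **automaton** for player $i$ has a finite state set $\Omega_i$, an output map $\Omega_i\to\Delta(A_i)$, and a transition map $\Omega_i\times A\times S\to\Delta(\Omega_i)$. Its initial state is determined by the initial state of the game. Its **size** is $|\Omega_i|$. Different players' automata randomize independently. A **one-bit strategy** is an automaton on $S\times\{0,1\}$ whose first coordinate is the current state of the game.

A profile of automata induces a finite Markov chain. Hence $\gamma=\lim_{\lambda\to0}\gamma^\lambda$ exists and equals the expected long-run average payoff. For existence results it is therefore enough to obtain $\gamma_i\ge v_i-\varepsilon$ for arbitrary $\varepsilon>0$.

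### Previous results

Solan and Vieille [12] constructed history-dependent $\varepsilon$-acceptable profiles. Flesch and Solan [6] extended existence to general payoff functions. To my knowledge, the best general bound on automaton size is Solan's $n|S|$ [11].

Stationary $\varepsilon$-acceptable profiles were known to exist for one player (Blackwell [3]), for absorbing games (Solan [10]), and for two-player zero-sum games (Flesch, Thuijsman and Vrieze [7]). Stationary *correlated* ones always exist [11]. The first open problem in [11] asks whether stationary profiles always suffice and, if not, how large the automata must be.

### New results

**Theorem 1.** For every stochastic game and every $\varepsilon>0$, there is an $\varepsilon$-acceptable profile of one-bit strategies. In particular, automata of size $2|S|$ suffice for any number of players.

**Theorem 2.** For every two-player stochastic game and every $\varepsilon>0$, there is a stationary $\varepsilon$-acceptable profile.

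**Theorem 3.**

(a) For every $n\ge3$, there is an $n$-player game with no stationary $\varepsilon$-acceptable profile for any $\varepsilon<1/6$.

(b) For every fixed $n\ge4$, there are $n$-player games with $|S|$ arbitrarily large in which, for all sufficiently small $\varepsilon$, every $\varepsilon$-acceptable profile of automata contains an automaton of size at least $2|S|-O(\log|S|)$.

Thus Solan's bound improves for every $n\ge2$. The worst-case number of memory states needed per game state is exactly one for $n\le2$, and exactly two for $n\ge3$.

For $n=3$, we do not determine the best constant in the total automaton size. Also, [11] has a subgame-perfect variant of its theorem. The stationary profiles of Theorem 2 are automatically acceptable after every history, but we do not claim this for Theorem 1.

## 2. Proof of Theorem 1

Suppose the players follow a discounted equilibrium and, at a common geometric time, permanently drop its low-probability actions. This turns the discounted payoff into a long-run payoff. Two-mode strategies of this kind are known for multi-objective Markov decision processes [4]. Our players have no common random clock, so we simulate one with private bits.

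### 2.1. Two facts about Markov chains

**Lemma 1.** Consider a sequence of stochastic matrices $P$ on a finite set $D$, converging to an irreducible matrix with invariant law $\mu$. At each visit to $w$, the chain is stopped with probability $k(w)$ and otherwise moves according to $P$. Suppose that $k\not\equiv0$ and $\max k\to0$. Then, from any initial state, the expected number of visits to $w$ is
$$(1+o(1))\,\frac{\mu(w)}{\sum_{w'}\mu(w')k(w')}.$$

*Proof.* The vector $H$ of expected visits from $s$ satisfies $H=\delta_s+(H(1-k))P$ and $\sum_wH(w)k(w)=1$. Thus $\|H\|_1\to\infty$, and every limit point of $H/\|H\|_1$ is invariant for the limit matrix. Since $\mu>0$, we get $H(w)=(1+o(1))\|H\|_1\mu(w)$. Substitute this in $\sum_wH(w)k(w)=1$. ∎

The next lemma is a variant of the standard multiplicative perturbation bounds; compare [8].

**Lemma 2.** Let $Q,Q'$ be transition kernels from $S$ to $S\cup T$, where $T$ is a finite set of terminal outcomes. Suppose that $Q$ reaches $T$ almost surely from every state, and that
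$$|Q'(s,z)-Q(s,z)|\le\eta\,\bigl(Q(s,z)+Q(s,T)\bigr)\qquad(s\in S,\ z\in S\cup T).\tag{1}$$
For small $\eta$, the kernel $Q'$ also reaches $T$ almost surely, and the two laws of the terminal outcome differ by $O(\eta)$. The constants depend only on $|S|$ and $|T|$.

*Proof.* Replace the rows one at a time. For small $\eta$, a row with $Q(s,T)=0$ keeps its support, and a row with $Q(s,T)>0$ keeps positive mass on $T$. So all intermediate kernels reach $T$ almost surely.

Consider the replacement of row $s$. Let $b(z)$ be the probability, from $z$, of reaching $T$ before $s$. Thus $b(s)=0$ and $b=1$ on $T$. Let $a(z)\le b(z)$ be the probability of doing so at a specified outcome. Neither function depends on row $s$. The probability of that outcome from $s$ is
$$\frac{\sum_zQ(s,z)a(z)}{\sum_zQ(s,z)b(z)}.$$
The denominator is at least $Q(s,T)$. By (1), the numerator and denominator each change by $O(\eta)$ times the denominator. So the ratio changes by $O(\eta)$. From any other initial state the change is no larger. ∎

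### 2.2. A process with a common clock

Let $x^\lambda$ be a stationary $\lambda$-discounted equilibrium, which exists by [5]. Then $\gamma^\lambda(s,x^\lambda)\ge v^\lambda(s)$ for every $s$. We work along a sequence $\lambda\to0$ with $x^\lambda\to x^0$, passing to subsequences when needed.

Call an action of player $i$ **rare** at $s$ if it is outside the support of $x_i^0(s)$. An action profile is rare if it contains a rare action. Let $y_i(s)$ be $x_i^\lambda(s)$ conditioned on the action not being rare. Then $y\to x^0$, and $y$ and $x^0$ have the same supports. They therefore have the same recurrent classes, and their long-run payoffs in each class differ by $o(1)$. In this section, "recurrent" and "transient" refer to $x^0$.

The **reference process** follows $x^\lambda$, except that at the start of each stage spent in a recurrent state it switches to $y$ forever with probability $\lambda$. We claim that its long-run payoff from $s$ is
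$$\gamma^\lambda(s,x^\lambda)+o(1).\tag{2}$$

If switching were allowed at all states, the law of the switching state would be the discounted occupation measure $m^\lambda$. It satisfies $m^\lambda=\lambda\delta_s+(1-\lambda)m^\lambda P_{x^\lambda}$, where $P_{x^\lambda}$ is the transition matrix of $x^\lambda$. So each limit point $m$ is invariant under $x^0$. In particular, $m$ vanishes on transient states, and forbidding a switch there changes the law by $o(1)$. Invariance also gives
$$\sum_wm(w)\gamma(w,x^0)=\sum_wm(w)u(w,x^0).$$
This proves (2).

Encode the reference process by a kernel $Q$ whose terminal outcomes are the recurrent classes.

- For transient $s$, put $Q(s,\cdot)=q(\cdot\mid s,x^\lambda)$.
- For $s$ in a recurrent class $D$, let $Q(s,s')$ be the probability that a rare profile is eventually played and that the first one leads to $s'$. Let $Q(s,D)$ be the probability that no rare profile is ever played.

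Fix $D$, with invariant law $\mu$ under $x^0$, and define
$$r_i=\sum_{w\in D}\mu(w)\sum_{b\text{ rare}}x_i^\lambda(b\mid w),\qquad R=\sum_ir_i,$$
$$J(s')=\sum_{w\in D}\mu(w)\sum_{a\text{ rare}}x^\lambda(a\mid w)\,q(s'\mid w,a).$$
Lemma 1 gives, for $s\in D$,
$$Q(s,s')=(1+o(1))\frac{J(s')}{\lambda+R},\qquad Q(s,D)=(1+o(1))\frac{\lambda}{\lambda+R}.\tag{3}$$

### 2.3. Simulation by private bits

Each player is **awake** or **asleep**, according to the following rules.

- Everyone starts awake, and everyone is awake after a stage in which a rare profile was played.
- After any other stage, sleeping players stay asleep, and each awake player $i$ independently falls asleep with probability $h_i$.
- A sleeping player $i$ plays $y_i$.

At transient states, awake players follow $x^\lambda$ and $h_i=0$. For each recurrent class $D$, we specify below the awake behavior and numbers $h_i>0$. These are one-bit strategies.

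A recurrent class can be left only through a rare profile, so everyone is awake at transient states. Define $Q'$ for this profile as $Q$ was defined, starting with everyone awake. Its transient rows equal those of $Q$. On the terminal outcome $D$, everyone eventually sleeps, and the long-run payoff is that of $y$ in $D$.

It remains to obtain (1) with $\eta=o(1)$ in each class $D$. After passing to a subsequence, there are two cases.

**Case 1: $R=O(\lambda)$.** Put
$$p_i=\frac{r_i}{\lambda+\sum_{j\ge i}r_j},\qquad h_i=\lambda^i(1-p_i),$$
where $\lambda^i$ is the $i$th power of $\lambda$. At $w\in D$, an awake player $i$ plays each rare action $b$ with probability $\lambda^ip_i\,x_i^\lambda(b\mid w)/r_i$, and otherwise plays $y_i(w)$. The ratio $x_i^\lambda(b\mid w)/r_i$ is at most $1/\mu(w)$, and is taken to be zero if $r_i=0$.

Suppose exactly the players $i,\dots,n$ are awake. Apply Lemma 1, stopping when someone plays a rare action or falls asleep. The $\mu$-average stopping probability is $(1+o(1))\lambda^i$. So with probability $1-o(1)$, only player $i$ is involved. He falls asleep with probability $1-p_i+o(1)$, and he plays the rare action $b$ at $w$ with probability $p_i\mu(w)x_i^\lambda(b\mid w)/r_i+o(1)$.

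Telescoping gives
$$p_i\prod_{j<i}(1-p_j)=\frac{r_i}{\lambda+R},\qquad\prod_j(1-p_j)=\frac{\lambda}{\lambda+R}.$$
Profiles with two or more rare actions contribute $o(\lambda+R)$ to $J$. By (3), $Q'(s,\cdot)-Q(s,\cdot)=o(1)$. Since $Q(s,D)$ is bounded away from zero, (1) follows.

**Case 2: $\rho:=\lambda/R\to0$.** Number the players so that $r_1\ge R/n$. Awake players follow $x^\lambda$. Put $h=\rho^{1/(n+1)}R$ and $h_i=h$ for $i\ge2$. Define $h_1$ by
$$\prod_{i=1}^n\frac{h_i}{h_i+r_i}=\rho.$$
This is possible because the required value of $h_1/(h_1+r_1)$ is at most $\rho(1+R/h)^{n-1}=O(\rho^{2/(n+1)})$. The same estimate shows that $h_1=o(h)$. Also $h=o(R)$.

When the set of awake players is $W$, we claim that the probability of never seeing a rare profile is $(1+o(1))\Pi_W$, where $\Pi_W=\prod_{i\in W}h_i/(h_i+r_i)$. This is clear for $W=\emptyset$. Otherwise, condition on the set $B$ of players who fall asleep first. By Lemma 1 and induction, the probability is, up to a factor $1+o(1)$,
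$$\sum_{\emptyset\ne B\subseteq W}\frac{\prod_{i\in B}h_i}{\sum_{i\in W}(h_i+r_i)}\,\Pi_{W\setminus B}
=\Pi_W\sum_{\emptyset\ne B\subseteq W}\frac{\prod_{i\in B}(h_i+r_i)}{\sum_{i\in W}(h_i+r_i)}=(1+o(1))\Pi_W.$$
This proves the claim. In particular, $Q'(s,D)=(1+o(1))\rho$.

Now count the stages up to and including the first rare profile.

- By Lemma 1, the expected number of visits to $w$ with everyone awake is $(1+o(1))\mu(w)/R$.
- Stages with player 1 awake and someone else asleep occur with probability $O(h/R)$. If they occur, their expected number is $O(1/R)$, because $r_1\ge R/n$.
- Stages with player 1 asleep and someone else awake occur with probability $O(h_1/R)$. If they occur, their expected number is $O(1/h)$.

The last two kinds contribute $o(1/R)$ expected stages. In each of them, a rare profile $a$ has probability at most $(1+o(1))x^\lambda(a\mid w)$. Therefore $Q'(s,s')=(1+o(1))J(s')/R$. Comparison with (3) gives (1).

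By Lemma 2 and (2), the one-bit profile has long-run payoff $\gamma^\lambda(s,x^\lambda)+o(1)\ge v(s)-o(1)$ from every state $s$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Normalize the payoffs to lie in $[-1,1]$. As in [11, 13], we distinguish sets in which play stays from sets that it leaves. The main new step is Lemma 3, which selects one product set of actions at each state.

### 3.1. Leading-order structure

Put $t=\lambda/(1-\lambda)$, and index discounted quantities by $t$. Define
$$F^t(s,a,b)=t\bigl(u(s,a,b)-v^t(s)\bigr)+\sum_{s'}q(s'\mid s,a,b)\bigl(v^t(s')-v^t(s)\bigr)\in\mathbb R^2.$$
Let $x^t$ be a stationary optimal strategy of player 1 in the zero-sum game where he maximizes $u_1$. Let $y^t$ be one for player 2 in the zero-sum game where she maximizes $u_2$. Shapley's equation gives
$$F_1^t(s,x^t,b)\ge0,\qquad F_2^t(s,a,y^t)\ge0\qquad\text{for all }s,a,b.\tag{4}$$

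By the Bewley–Kohlberg theorem [1, 9], these strategies can be chosen so that, for some integer $N$ and all small $t$, the functions $v^t,x^t,y^t$ are convergent power series in $t^{1/N}$. Write
$$v^t(s)=\sum_{g\in\{0,1/N,2/N,\dots\}}w^g(s)\,t^g,\qquad w^0=v.$$

Fix $s$ and discard the actions whose probability is identically zero. Let $\alpha(a)$ and $\beta(b)$ be the leading exponents of $x^t(a\mid s)$ and $y^t(b\mid s)$. A **cell** $e=(a,b)$ then has probability $(c(e)+o(1))t^{\alpha+\beta}$ with $c(e)>0$. The cells with $\alpha=\beta=0$ are the **base cells**. They form the support of the limit profile $z^0=(x^0,y^0)$.

A successor of $e$ is a state $s'$ with $q(s'\mid s,e)>0$. The **depth** $g(e)$ is the least $g<1$ such that $w^g(s')\ne w^g(s)$ for some successor $s'$. If there is no such $g$, put $g(e)=1$. With $g=g(e)$, we have $F^t(s,e)=t^g(f(e)+o(1))$, where
$$f(e)=\sum_{s'}q(s'\mid s,e)\bigl(w^g(s')-w^g(s)\bigr)+\mathbf 1_{\{g=1\}}\bigl(u(s,e)-v(s)\bigr).$$

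Let $\kappa=\kappa(s)\in[0,1]$ be the minimum of $\alpha+\beta+g$ over the cells at $s$. Group the cells attaining this minimum into **blocks** according to the pair $(\alpha,\beta)$. All cells of a block have the same depth $g=\kappa-\alpha-\beta$. Assign to the block the vector
$$M(\alpha,\beta)=\sum_{e\text{ in the block}}c(e)f(e).$$

Multiply the first inequality in (4) by $y^t(b\mid s)$, sum over the actions $b$ with a given exponent, divide by $t^\kappa$, and let $t\to0$. Treat the second inequality symmetrically. We obtain the following inequalities, with sums over blocks:
$$\sum_\alpha M_1(\alpha,\beta)\ge0\ \text{ for each }\beta,\qquad\sum_\beta M_2(\alpha,\beta)\ge0\ \text{ for each }\alpha.\tag{5}$$

Call a cell **safe** if $\alpha+\beta<\kappa$. A safe cell has positive depth, so it leaves $v$ unchanged. Draw an arc $s\to s'$ whenever $s'$ is a successor of a safe cell at $s$. A **sink** is a strongly connected component of this graph that no arc leaves. Every state has a path to a sink, and $v$ is constant on each sink.

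An **exit block** is a block of depth zero. A sink is an **exit sink** if some convex combination of the vectors $M$ of the exit blocks at its states is nonnegative in both coordinates. Otherwise it is **terminal**. If $\kappa(s)=0$, then $\{s\}$ is a sink whose only block is $(0,0)$, and (5) shows that it is an exit sink.

### 3.2. Terminal sinks

Let $C$ be a terminal sink, with value $v(C)$. Then $\kappa>0$ on $C$. By strict separation, there is $\tau>0$ such that
$$M_1+\tau M_2<0\quad\text{for every exit block in }C.\tag{6}$$

**Lemma 3.** For each $s\in C$, there is $r\in[0,\kappa)$ such that, for every $\rho>0$, some block at $s$ satisfies
$$\alpha\le r<\kappa-\beta\qquad\text{and}\qquad M_1+\tau\rho^gM_2\ge0.$$

*Proof.* Suppose not. For each multiple $r$ of $1/N$ in $[0,\kappa)$, choose $\rho_r>0$ such that $M_1+\tau\rho_r^gM_2<0$ for all blocks with $\alpha\le r<\kappa-\beta$. Put $\Phi(\xi)=\prod_{r<\xi}\rho_r^{1/N}$.

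For a block of positive depth, $\Phi(\kappa-\beta)/\Phi(\alpha)$ is the geometric mean of the $Ng$ numbers $\rho_r^g$ with $\alpha\le r<\kappa-\beta$. It lies between their minimum and maximum, so
$$\frac{M_1(\alpha,\beta)}{\Phi(\kappa-\beta)}+\tau\,\frac{M_2(\alpha,\beta)}{\Phi(\alpha)}<0.$$
For a block of depth zero, the same inequality follows from (6). But by (5), the sum of the left-hand sides over all blocks is nonnegative. This is a contradiction. ∎

Choose such an $r$ at each $s\in C$. Let $\bar z(s)$ be the profile in which player 1 is uniform on $\{a:\alpha(a)\le r\}$ and player 2 is uniform on $\{b:\beta(b)<\kappa-r\}$. Its support consists of safe cells and contains all base cells.

Fix a recurrent class $K\subseteq C$ of $\bar z$. It is closed under $z^0$. For each recurrent class $D\subseteq K$ of $z^0$, let $\gamma_D$ be the long-run payoff of $z^0$ in $D$.

**Lemma 4.** Some convex combination of the vectors $\gamma_D$, $D\subseteq K$, is at least $v(C)$.

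*Proof.* Suppose not. By strict separation, there is a nonempty open set of $\rho>0$ for which $\theta=(1,\tau\rho)$ satisfies $\theta\cdot(\gamma_D-v(C))<0$ for every $D\subseteq K$.

Put $\varphi^g=w_1^g+\tau\rho^gw_2^g$. By avoiding finitely many values of $\rho$, we may assume that, for $0<g<1$, the inequality $w^g(s)\ne w^g(s')$ implies $\varphi^g(s)\ne\varphi^g(s')$. Let $T$ be the set of states of $K$ that maximize $(\varphi^g)_{0<g<1}$ lexicographically, with $g$ in increasing order.

Fix $s\in T$ and take the block given by Lemma 3. Its depth $g$ is positive, and all successors of its cells lie in $K$.

Suppose $g<1$. Every such successor $s'$ agrees with $s$ in all coefficients of order below $g$, so $\varphi^g(s')\le\varphi^g(s)$. By the definition of depth, the inequality is strict for some successor. Hence $M_1+\tau\rho^gM_2<0$, contrary to the choice of the block.

Therefore $g=1$. This forces $\kappa=1$ and $\alpha=\beta=0$. Every base cell then has depth 1 and belongs to the block. It follows that $T$ is closed under $z^0$, and that for all $s\in T$,
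$$\theta\cdot\bigl(u(s,z^0)-v(C)\bigr)+\sum_{s'}q(s'\mid s,z^0)\bigl(\varphi^1(s')-\varphi^1(s)\bigr)\ge0.$$
Average this over the invariant law of a recurrent class $D\subseteq T$. We get $\theta\cdot(\gamma_D-v(C))\ge0$, a contradiction. ∎

**Lemma 5.** For every $\delta>0$, some stationary profile keeps $K$ closed and gives each player $i$ a long-run payoff of at least $v_i(C)-\delta$ from every state of $K$.

*Proof.* Move the point from Lemma 4 in the direction $(1,1)$ as far as the convex hull allows. Since the hull is planar, the resulting point is a convex combination of at most two vectors $\gamma_D,\gamma_{D'}$. If one class $D$ suffices, play $z^0$ on $D$ and $\bar z$ elsewhere in $K$.

Otherwise, play $\bar z$ outside $D\cup D'$. On $D$, let each player mix his components of $z^0$ and $\bar z$ with weights $1-\xi$ and $\xi$. On $D'$, use weights $1-\xi'$ and $\xi'$.

For $(\xi,\xi')\ne(0,0)$ there is a unique recurrent class, so the payoff is independent of the initial state and continuous in $(\xi,\xi')$. At $(0,0)$, the only recurrent classes are $D$ and $D'$. Limits of invariant laws are invariant. Hence, along the segment $\xi+\xi'=\eta$, the payoff moves continuously from $\gamma_D$ to $\gamma_{D'}$ and stays within $o(1)$ of $[\gamma_D,\gamma_{D'}]$ as $\eta\to0$. It therefore passes arbitrarily close to the required point. ∎

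### 3.3. Exit sinks

An exit block at $s$ is determined by its exponent $\alpha$. In each exit sink, fix convex weights $p_{s,\alpha}$ on the exit blocks such that $\sum p_{s,\alpha}M\ge0$. Put $p_{s,\alpha}=0$ for all other pairs, including all states outside exit sinks.

For any state $s$ and small $t>0$, define a mixed action profile $z^t(s)$ as follows. Player 2 plays $y^t(s)$. Player 1 plays $a$ with probability
$$\bigl(p_{s,\alpha(a)}+t^{1/(2N)}\bigr)\,x^t(a\mid s)/B_s(t),$$
where $B_s(t)\le2$ is the normalizing factor. We will use a different parameter $t=t_s$ at each state.

Say that an **alarm** occurs at a stage if an unsafe cell is played, or if an independent coin with success probability $t^2$ succeeds. The coin is only a device for the analysis. Let $\ell_s(t)>0$ be the alarm probability at $s$, and let $P_s^t(s')$ be the probability of moving to $s'$ without an alarm.

We have $\ell_s(t)=O(t^\kappa/B_s(t))$. Each safe cell has probability at least a positive constant times $t^{\kappa-1/(2N)}/B_s(t)$. Thus
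$$\ell_s(t)=o\bigl(P_s^t(s')\bigr)\quad\text{as }t\to0,\text{ for every arc }s\to s'.\tag{7}$$

**Lemma 6.** Let $C$ be an exit sink and $\nu$ a strictly positive probability vector on $C$. For every small $\eta>0$, there are parameters $t_s\in(0,\eta]$, $s\in C$, such that from every initial state in $C$ the first alarm occurs at $s$ with probability $\nu_s+o(1)$, as $\eta\to0$.

*Proof.* Play stays in $C$ until the first alarm, so we may assume $|C|>1$. Fix an initial state $s_0$. For $\mathbf t=(t_s)$, let $H_s$ be the expected number of visits to $s$ up to and including the first alarm. The law of the state of that alarm is $\pi_s(\mathbf t)=H_s\ell_s$. It is continuous in $\mathbf t$.

For $0<m<\eta$, apply Brouwer's theorem to the map that sends $\mathbf t$ to the projection of $\mathbf t+\nu-\pi(\mathbf t)$ onto $[m,\eta]^C$. At a fixed point,
$$\pi_s<\nu_s\ \Rightarrow\ t_s=\eta,\qquad\pi_s>\nu_s\ \Rightarrow\ t_s=m.$$

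Suppose these fixed points have $\pi\ne\nu$ along a sequence $m\to0$. On a subsequence all coordinates converge, at least one to zero and at least one to $\eta$. By strong connectivity, there is an arc $s\to s'$ with $t_s\to0$ and $\lim t_{s'}>0$. Eventually $\pi_s\ge\nu_s$, so (7) gives
$$\pi_{s'}\ge H_sP_s(s')\,\ell_{s'}\ge\nu_s\,\ell_{s'}\,\frac{P_s(s')}{\ell_s}\longrightarrow\infty.$$
This is impossible. Hence $\pi(\mathbf t)=\nu$ for some $\mathbf t\in(0,\eta]^C$. Fix this $\mathbf t$.

It remains to treat other initial states. For an arc $s\to s'$ with $s\ne s'$, let $b$ be the probability, from $s'$, of an alarm before reaching $s$. Decomposing the play from $s_0$ at its last visit to $s$ before the alarm gives $H_sP_s(s')b\le1$. Hence
$$b\le\frac{\ell_s}{\nu_sP_s(s')}=o(1)\qquad(\eta\to0).$$
Every state of $C$ is the endpoint of a path from $s_0$. Apply this estimate backwards along that path. From every state, play reaches $s_0$ before an alarm with probability $1-o(1)$. ∎

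Put
$$\Lambda_s=\sum_{e:\ \alpha+\beta=\kappa}p_{s,\alpha}\,c(e).$$
This is positive exactly when some weight at $s$ is positive. In that case $\ell_s(t)\sim\Lambda_st^\kappa/B_s(t)$. A cell with $\alpha+\beta=\kappa$ either belongs to an exit block or leaves $v$ unchanged. So, conditional on an alarm at such a state $s$, the expected increment of $v$ tends to
$$\Lambda_s^{-1}\sum_\alpha p_{s,\alpha}M(\alpha,\kappa-\alpha),$$
and the probability that $v$ changes tends to a positive limit.

Apply Lemma 6 with $\nu$ close to $(\Lambda_s/\sum_{s'\in C}\Lambda_{s'})_{s\in C}$, and then take $\eta$ small. We obtain a constant $\chi>0$ with the following property. For every $\delta>0$, there is a stationary profile on the exit sinks such that, from any of their states, the increment $\Delta$ of $v$ through the first alarm stage satisfies
$$\mathbf E\Delta_i\ge-\delta\quad(i=1,2),\qquad\mathbf E\|\Delta\|_2^2\ge\chi.\tag{8}$$
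The constant $\chi$ does not depend on $\delta$.

### 3.4. Assembling the profile

Fix $0<\delta\le\chi/64$. Let $Z$ be the union of the exit sinks and the sets $K$, one from each terminal sink. On $Z$, use the profiles from (8) and Lemma 5.

Every other state has a path to $Z$. Order these states so that each has an arc to $Z$ or to an earlier state, and fix one such arc for each. At these states play $z^{t_s}(s)$, choosing the parameters in this order.

Let $b_s>0$ be the probability of following the chosen arcs from $s$ to $Z$ without an alarm, with $b=1$ on $Z$. If the chosen arc is $s\to s'$, then $b_s=P_s(s')b_{s'}$. By (7), we can choose $t_s$ so that $\ell_s\le\delta b_s/|S|$. The expected number of visits to $s$ before reaching $Z$ is at most $1/b_s$. Thus $Z$ is reached almost surely, and $v$ changes on the way with probability at most $\delta$.

A **round** starts in an exit sink, runs through the first alarm, and ends at the next time play is in $Z$. The increment $\Delta$ of $v$ over a round satisfies
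$$\mathbf E\Delta_i\ge-3\delta,\qquad\mathbf E\|\Delta\|_2^2\ge\chi-8\delta.$$
So the function $\|v+(1,1)\|_2^2$, which takes values in $[0,8]$, increases in expectation by at least $\chi-32\delta\ge\chi/2$ per round. The expected number of rounds is therefore at most $16/\chi$, and play almost surely enters one of the sets $K$.

From any initial state $s$, the expected value of $v_i$ on entering such a set is at least $v_i(s)-2\delta-48\delta/\chi$. By Lemma 5, player $i$'s long-run payoff is at least $v_i(s)-3\delta-48\delta/\chi$. Taking $\delta$ small proves Theorem 2. ∎

## 4. Proof of Theorem 3

### 4.1. A family of games

The nonabsorbing states are a corridor $s_1,\dots,s_L$ with $L\ge0$, a hub $s_{L+1}$, and finitely many relays. Each action set is $\{1,\dots,\max(L,2)\}$. At the hub and the relays, action 1 is called **moving** and all other actions are **waiting**. To absorb with a given vector means to enter an absorbing state with that constant payoff.

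**Corridor.** The stage payoff at $s_p$ is zero. If everyone plays action $p$, the next state is $s_{p+1}$. Otherwise play absorbs, with payoff $-1$ to each player who did not play $p$ and $0$ to the others.

**Relays.** These are modelled on the square-root example of Bewley and Kohlberg [2]. A relay has two controlling players and two vectors $U,V$. Both vectors vanish at the other players, and $U_iV_i>0$ for each controller $i$. The stage payoff is $U$.

- If neither controller moves, play stays at the relay.
- If exactly one moves, play goes to $s_1$.
- If both move, play absorbs with $V$.

Put $w_i=\operatorname{sign}(U_i)\sqrt{U_iV_i}$.

**Hub.** Each player $j$ is assigned a lottery over relays. Let $d_{ij}$ be the expectation of $w_i$ under lottery $j$. We require
$$d_{ij}+d_{ji}=1\qquad(i\ne j).\tag{9}$$
Put $\zeta=1/(2n)$. Player $i$'s stage payoff at the hub is $-d_{ii}$.

- If nobody moves, play goes to $s_1$.
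- If only $j$ moves, the next state is drawn from lottery $j$.
- If exactly $i$ and $j$ move, play absorbs with $\zeta-d_{ij}$ to $i$, with $\zeta-d_{ji}$ to $j$, and with $\zeta$ to the others.
- If three or more players move, play absorbs with $-1$ to each mover and $\zeta$ to the others.

By (9), every absorbing payoff reached from the hub has coordinate sum at most $-1/2$.

**Lemma 7.** In every such game, $v_i(s)\ge0$ for all players $i$ and all nonabsorbing states $s$.

*Proof.* Fix $i$, and put $t=\lambda/(1-\lambda)=z^2$ with $z>0$. Let $\varphi$ equal $0$ on the corridor and hub, $zw_i$ at each relay, and player $i$'s payoff at each absorbing state. It suffices to give a stationary strategy for $i$ such that, at every state and against all actions of the others,
$$\mathbf E\bigl[t(u_i-\varphi(s))+\varphi(s')-\varphi(s)\bigr]\ge-o(t).\tag{10}$$
Indeed, discounted summation of (10) gives $v_i^\lambda\ge\varphi-o(1)$.

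At the corridor state $s_p$, play $p$. The left side of (10) is then zero. It is also zero at absorbing states and at relays that $i$ does not control.

At a relay that $i$ controls, put $k=\sqrt{U_i/V_i}$, so that $U_i=kw_i$ and $V_i=w_i/k$. Move with probability $kz/(1+kz)$. Whether the other controller waits or moves, the expected increment of $\varphi$ is
$$-\frac{kw_iz^2}{1+kz}=-tU_i+o(t).$$
So (10) holds.

At the hub, move with probability $z$. If nobody else moves, the left side of (10) is $-td_{ii}+z^2d_{ii}=0$. If exactly one other player $j$ moves, it is
$$-td_{ii}+(1-z)z\,d_{ij}+z(\zeta-d_{ij})=\zeta z+O(z^2)>0.$$
If at least two others move, it is $\zeta+O(z)>0$. ∎

### 4.2. Proof of part (a)

Take three players, indexed modulo 3, and $L=0$. For each ordered pair $l\ne g$, create a relay controlled by $l$ and $g$, with
$$U_l=-1,\qquad V_l=-4,\qquad U_g=36,\qquad V_g=1.$$
Then $w_l=-2$ and $w_g=6$. Let lottery $j$ be uniform on the two relays with $l=j-1$. We get $d_{j-1,j}=-2$ and $d_{jj}=d_{j+1,j}=3$, so (9) holds. Every player receives $-3$ at the hub, and every absorbing payoff has sum at most $-1/2$.

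Consider a stationary profile. If absorption is almost sure from the hub, some player gets at most $-1/6$ from there. Otherwise there is a recurrent class of nonabsorbing states.

- If this class does not contain the hub, it is a single relay. Starting there, player $l$ gets $-1$.
- If it contains the hub, at most one player moves there with positive probability, since two such players would cause absorption. Call that player $j$, choosing $j$ arbitrarily if nobody moves. Player $j-1$ gets at most $-1$ at every state of the class.

In all cases, some player gets at most $-1/6$ from a nonabsorbing initial state. By Lemma 7, the profile is not $\varepsilon$-acceptable for $\varepsilon<1/6$. For $n>3$, add players with zero payoffs and no influence. ∎

### 4.3. Proof of part (b)

Take four players, a large $L$, and
$$(d_{ij})=\begin{pmatrix}1&5&0&0\\-4&0&8&0\\1&-7&0&10\\1&1&-9&-11\end{pmatrix}.$$
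This matrix satisfies (9). The positive entries of column $j$ sum to $G_j$, where $(G_1,\dots,G_4)=(3,6,8,10)$. Its only negative entry is $-(G_j+1)$; call the row of this entry $l_j$.

Let $e_i$ denote the $i$th unit vector. For each $g$ with $d_{gj}>0$, lottery $j$ chooses with probability $d_{gj}/G_j$ a relay with
$$U=V=G_je_g-(G_j+1)e_{l_j}.$$
These lotteries realize the matrix. The hub payoff is $(-1,0,0,11)$.

For $n>4$, add players who are subject to the corridor rule, and who otherwise have zero payoffs and no influence. They can guarantee zero, and the proof of Lemma 7 is unchanged for the first four players. The game has $|S|=L+O(1)$ states.

Put $\theta^1=\theta^2=(12,12,12,1)$ and $\theta^3=\theta^4=(12,1,1,1)$, with coordinates $1$ for any extra players. The product of $\theta^j$ with each of the following vectors is at most $-1$:

- the hub payoff;
- the vectors $U=V$ of the relays in lottery $j$;
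- the absorbing payoffs reached from the corridor.

Consequently, on a play from $s_1$ in which no player other than $j$ ever moves at the hub, the long-run average payoff $\bar u$ satisfies
$$\theta^j\cdot\bar u\le-\frac1{L+1}.\tag{11}$$

Let $\varepsilon<1/(24n(L+1))$. Suppose that $\sigma$ is an $\varepsilon$-acceptable profile of automata, each of size at most $2L-m$, where $m\ge1$. Start at $s_1$. By Lemma 7, $\gamma_i(s_1,\sigma)\ge-\varepsilon$ for every $i$.

All payoffs at relays and absorbing states have sum at most $-1/2$. So the joint chain of the game and the automata must have a recurrent class $\mathcal R$ that passes through the whole corridor and the hub. Absorption never occurs from $\mathcal R$.

Let $\Omega_{i,p}$ be the set of states of automaton $i$ whose output gives action $p$ probability greater than $1/2$. For fixed $i$, these $L$ sets are disjoint. They are nonempty because $\mathcal R$ exists. Hence at least $m$ of them are singletons. Call the corresponding positions $p$ the **bottlenecks** of player $i$, and call the unique element of $\Omega_{i,p}$ his bottleneck state at $p$.

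During a successful crossing of the corridor, the inputs to all automata are fixed. Call $i$ a **potential mover** if he has a bottleneck $p$ such that his automaton, started at $s_p$ in its bottleneck state and fed these inputs, moves at the hub with positive probability.

In $\mathcal R$, every crossing succeeds and each automaton passes through all its bottleneck states. Given the fixed inputs, the automata evolve independently. Two potential movers would therefore move together with positive probability and cause absorption. So there is a player $j$ such that no $i\ne j$ is a potential mover.

A player $i\ne j$ can thus move at the hub only after a successful crossing in which he misses his bottleneck state at every bottleneck. Each such miss causes immediate absorption with conditional probability at least $1/2$. The expected number of crossings with a miss at his first bottleneck is therefore at most $2$. Each of them is completed with misses at all his bottlenecks with probability at most $2^{-m}$.

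It follows that the probability that a player other than $j$ ever moves at the hub is at most $n2^{1-m}$. The payoffs are bounded independently of $L$, so (11) gives
$$\theta^j\cdot\gamma(s_1,\sigma)\le-\frac1{L+1}+C\,2^{-m},$$
where $C\ge1$ depends only on $n$. For $m=\lceil\log_2(2C(L+1))\rceil$, the right side is at most $-1/(2L+2)$. The left side is at least $-12n\varepsilon>-1/(2L+2)$, a contradiction.

Hence some automaton has size greater than $2L-m=2|S|-O(\log|S|)$. ∎
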